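\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\usepackage[a4paper,margin=2.8cm]{geometry}

\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\U}{\mathbb U}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\bfA}{\mathbf A}
\newcommand{\bfB}{\mathbf B}
\newcommand{\bfH}{\mathbf H}
\newcommand{\bfP}{\mathbf P}
\newcommand{\bfe}{\mathbf e}
\newcommand{\bfL}{\mathbf\Lambda}
\newcommand{\calG}{\mathcal G}
\newcommand{\calI}{\mathcal I}
\newcommand{\calT}{\mathcal T}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Cb}{C_{\mathrm b}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\id}{id}

\newtheorem{theorem}{Theorem}[section]
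\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{setting}[theorem]{Setting}
\allowdisplaybreaks

\title{Weak convergence rates for stochastic wave equations\\
with multiplicative noise: a short proof in the moving frame}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cox, Jentzen, and Lindner proved weak convergence rates for the exponential Euler
scheme for semilinear stochastic wave equations with multiplicative noise; for the
hyperbolic Anderson model their rate is $1^-$. We give a short proof of their theorem,
including its explicit error bound. In coordinates that move with the wave group, the
scheme is the Euler--Maruyama scheme for an equation without unbounded operators.
The weak error then consists of two terms, which come from freezing the time and from
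freezing the state in the coefficients. A pointwise estimate bounds the first and
Taylor's formula bounds the second. The proof needs neither a Galerkin limit, nor the
Kolmogorov equation, nor the mild It\^o formula. It uses three derivatives of the test
function instead of four. For the hyperbolic Anderson model the second term vanishes
and two derivatives suffice.
\end{abstract}

\tableofcontents

\section{Introduction}

A stochastic wave equation describes a vibrating medium under random forcing. Its
solution usually has to be computed numerically, and the accuracy of a scheme can be
measured in two ways. The strong error compares the solution and its approximation in
mean square. The weak error compares the expectations of a test function, and for
rough noise one expects it to decay at twice the strong rate.

Strong rates for the exponential Euler scheme for stochastic wave equations can be
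found in, e.g., \cite{ACLW16,Wang15}. Weak rates for additive noise were obtained in,
e.g., \cite{KLL13,KLP20,Wang15}. For multiplicative noise, spectral Galerkin
approximations in space are treated in \cite{JJW21} and approximations of the noise
in \cite{HM19}. Time discretisations with multiplicative noise are harder, because the
wave group lacks the smoothing on which parabolic results such as \cite{Deb11} rest.
This case was settled by Cox, Jentzen, \& Lindner \cite{CJL24}. More recently, Cui,
Jin, Liu, \& Sheng \cite{CJLS26} derived a weak error expansion and lower bounds for
trace-class noise, using Galerkin approximations and Kolmogorov equations.

The purpose of this article is to give a simpler proof of the main result of
\cite{CJL24}. We first state what it yields for the hyperbolic Anderson model.

\begin{theorem}\label{thm:intro}
Let $T,\vartheta\in(0,\infty)$, $b_0,b_1\in\R$, $H=L^2((0,1);\R)$, let $W$ be an
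$\id_H$-cylindrical Wiener process with respect to a filtration $(\F_t)_{t\in[0,T]}$
satisfying the usual conditions, let $A$ be the Dirichlet Laplacian on $H$, let
$(H_r)_{r\in\R}$ be the interpolation spaces of $-A$, and let
$\bfH_r=H_{r/2}\times H_{(r-1)/2}$. Define $\bfA\colon\bfH_1\subseteq\bfH_0\to\bfH_0$
and $\bfB\colon\bfH_0\to L_2(H,\bfH_0)$ by
\[
 \bfA(x_1,x_2)=(x_2,\vartheta Ax_1),\qquad \bfB(x_1,x_2)u=(0,(b_0+b_1x_1)u).
\]
Let $\xi\in L^2(\F_0;\bfH_{1/2})$, let $\phi\in C^2(\bfH_0,\R)$ have bounded first and
second derivatives, let $X$ be the predictable process with bounded second moments
in $\bfH_0$ which solves
\[
 X_t=e^{t\bfA}\xi+\int_0^te^{(t-s)\bfA}\bfB(X_s)\dd W_s,\qquad t\in[0,T],
\]
and for $N\in\N$, $n\in\{1,\dots,N\}$ let $Y^N_0=\xi$ and
\[
 Y^N_n=e^{(T/N)\bfA}\bigg(Y^N_{n-1}+\int_{(n-1)T/N}^{nT/N}\bfB(Y^N_{n-1})\dd W_s\bigg).
\]
Then $\sup_{N\in\N}N^{1-\eps}\,|\E[\phi(X_T)]-\E[\phi(Y^N_N)]|<\infty$ for every $\eps>0$.
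\end{theorem}

This contains \cite[Theorem~1.1]{CJL24}, which assumes four bounded derivatives of
$\phi$ and $\xi\in L^6(\F_0;\bfH_1)$.\footnote{Theorem numbers in \cite{CJL24} refer
to its arXiv version.} Theorem~\ref{thm:intro} is a special case of
Corollary~\ref{cor:anderson}, which we deduce from Theorem~\ref{thm:main}. The latter
theorem covers the general semilinear equation. Together with
Corollary~\ref{cor:rate} it contains the main result \cite[Theorem~3.11]{CJL24},
with the factor $6$ in the error bound replaced by $3$.

The proof in \cite{CJL24} applies the Kolmogorov equation to spectral Galerkin
approximations, splits the error into eight terms, treats four of them with the mild
It\^o formula of \cite{DJR19}, and then passes to the limit in the dimension. We
instead multiply the equation and the scheme by $e^{-t\bfA}$. The equation becomes
$\mathrm dZ_t=f_t(Z_t)\dd t+g_t(Z_t)\dd W_t$, where $f_t$ and $g_t$ are smooth with
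bounds independent of $t$, and the scheme becomes its Euler--Maruyama scheme. No
unbounded operator is left, so we can work directly in infinite dimensions. The
Euler--Maruyama scheme freezes the time and the state in the coefficients, and each of
these causes one error term. The first term determines the rate
(Lemma~\ref{lem:time}). The second is of order one for reasons unrelated to the wave
equation (Lemma~\ref{lem:state}). It vanishes if the coefficients depend only on the
displacement and act only on the velocity, as in Theorem~\ref{thm:intro}. In addition,
a two-line matrix inequality replaces the theory of Schatten classes, and two
elementary product estimates replace the multiplier theory in Sobolev--Slobodeckij
spaces used in \cite{CJL24}.

The ingredients have a history. The change of coordinates is the method of the moving
frame of Filipovi\'c, Tappe, \& Teichmann \cite{FTT10}, and it is closely related to
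the mild It\^o formula. It was used in weak error analysis by de Bouard \& Debussche
\cite{dBD06} for Schr\"odinger equations, and in \cite{DP09,KLL13} for linear
equations with additive noise. Transport along the wave group also plays a role in
\cite{CJLS26}. The error representation in Proposition~\ref{prop:rep} is the classical
one for Euler schemes (cf.\ Talay \& Tubaro \cite{TT90}), which we derive by a
continuous form of Lindeberg's replacement argument. The hypotheses in
Setting~\ref{set:wave} are taken from \cite{CJL24}, and Lemma~\ref{lem:time} regroups
the four estimates there that do not involve the mild It\^o formula. Our contribution
is the reduction of the whole theorem to that lemma and one Taylor expansion. No
result of \cite{CJL24} is used.

Section~\ref{sec:prelim} recalls textbook facts on stochastic equations and proves two
auxiliary lemmas. Section~\ref{sec:main} introduces the moving frame and proves the
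general error bound. Section~\ref{sec:anderson} checks its hypotheses for the
hyperbolic Anderson model.

\subsection{Setting}

The following notation is in force everywhere. Hilbert spaces are real and separable.

\begin{setting}\label{set:basic}
Let $T\in(0,\infty)$, let $(\Omega,\mathcal F,\mathbb P,(\F_t)_{t\in[0,T]})$ satisfy
the usual conditions, let $U$ be a Hilbert space with orthonormal basis $\U$, and let
$W$ be an $\id_U$-cylindrical $(\F_t)$-Wiener process. Write $L$ and $L_2$ for spaces
of bounded and of Hilbert--Schmidt operators. For a map $G$ between Banach spaces let
$\|G\|_{\Lip}$ be the sum of $\|G(0)\|$ and the Lipschitz constant of $G$. Write
$G\in\Cb^k$ if $G$ has bounded continuous Fr\'echet derivatives of orders $1,\dots,k$,
and put
\[
 |G|_k=\max_{1\le j\le k}\sup_x\|G^{(j)}(x)\|,\qquad
 \|G\|_{\Cb^k}=\|G(0)\|+\sum_{j=1}^k\sup_x\|G^{(j)}(x)\|.
\]
For a bounded bilinear form $\tau$ on a Hilbert space $V$ and $b,c\in L_2(U,V)$ put
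$\tau[b,c]=\sum_{u\in\U}\tau(bu,cu)$.
\end{setting}

Note that $\|G(x)\|\le\|G\|_{\Lip}\max\{1,\|x\|\}$, that
$|\tau[b,c]|\le\|\tau\|\|b\|_{L_2}\|c\|_{L_2}$, and that
$\tau[b,b]-\tau[c,c]=\tau[b-c,b+c]$ if $\tau$ is symmetric.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stochastic calculus in Hilbert spaces}

The next proposition lists the facts from stochastic analysis that we use. See
\cite[Chapters~4, 7, and~9]{DZ14}, and \cite[Section~2]{BNVW08} for It\^o's formula
for functions that are merely of class $C^2$.

\begin{proposition}\label{prop:facts}
Let $V$ be a Hilbert space, $0\le s\le t\le T$, $p\in[2,\infty)$, and
$\zeta\in L^2(\F_s;V)$.
\begin{enumerate}[(i)]
\item Let $a,b$ be predictable processes in $V$ and $L_2(U,V)$ with
$\int_s^t\E[\|a_r\|^2+\|b_r\|_{L_2}^2]\dd r<\infty$, and let
$Z_r=\zeta+\int_s^ra_{r'}\dd r'+\int_s^rb_{r'}\dd W_{r'}$. Then
\begin{equation}\label{eq:bdg}
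 \E\|Z_t-\zeta\|^p\le C_{p,T}\int_s^t\E\big[\|a_r\|^p+\|b_r\|_{L_2}^p\big]\dd r,
\end{equation}
and for every $\psi\in\Cb^2(V,\R)$,
\begin{equation}\label{eq:ito}
 \E\psi(Z_t)-\E\psi(\zeta)
 =\int_s^t\E\big[\psi'(Z_r)a_r+\tfrac12\psi''(Z_r)[b_r,b_r]\big]\dd r.
\end{equation}
\item Let $(S_r)_{r\in\R}$ be a strongly continuous unitary group on $V$ and let
$F\colon V\to V$, $B\colon V\to L_2(U,V)$, $\phi\colon V\to\R$ be Lipschitz. Up to
modification there is exactly one predictable process $X=X^{s,\zeta}$ on $[s,T]$ with
bounded second moments such that
\[
 X_r=S_{r-s}\zeta+\int_s^rS_{r-r'}F(X_{r'})\dd r'+\int_s^rS_{r-r'}B(X_{r'})\dd W_{r'}.
\]
It satisfies $\sup_r\E\|X_r\|^p\le C(1+\E\|\zeta\|^p)$ with $C$ independent of $s$ and
$\zeta$. With $v(t,x)=\E\phi(X^{0,x}_{T-t})$, the Markov property gives
\begin{equation}\label{eq:markov}
 \E\phi(X_T^{s,\zeta})=\E v(t,X_t^{s,\zeta}).
\end{equation}
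\end{enumerate}
\end{proposition}

\subsection{Dependence on the initial value}

Results such as the following are standard; cf.\ \cite[Chapter~9]{DZ14} and
\cite{AHJK19}. We include a proof because the bound must not depend on the space.

\begin{lemma}\label{lem:smooth}
In Proposition~\ref{prop:facts}(ii) assume that $F,B,\phi\in\Cb^k$ for some $k\in\N$
and that $|F|_k,|B|_k\le\fm$. Then $v(t,\cdot)\in\Cb^k(V,\R)$ and
$|v(t,\cdot)|_k\le C|\phi|_k$ for all $t\in[0,T]$, where $C$ depends only on $k$,
$\fm$, and $T$.
\end{lemma}

\begin{proof}
Exponents $p,q$ range over $[2,\infty)$, and all bounds depend only on $k,\fm,T$, and
the exponents. Let $E_p$ be the space of predictable elements of
$L^p([0,T]\times\Omega)$ with values in $V$, or in a space of operators as
appropriate. Call a map on $V$ \emph{$j$-regular} if it lies in $\Cb^j(V,E_p)$ for all
$p$. If $\Gamma\in\Cb^j$, then $Z\mapsto\Gamma(Z)$ lies in $\Cb^j(E_q,E_p)$ for
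$q>jp$, by Taylor's formula, H\"older's inequality, and bounded convergence. So
composition with $\Gamma$ preserves $j$-regularity.

Write $X^x=X^{0,x}$ and
$\calI(a,b)_t=\int_0^tS_{t-r}a_r\dd r+\int_0^tS_{t-r}b_r\dd W_r$. For $x,y\in V$ put
\[
 \calT_{x,y}\eta=\calI(\bar F\eta,\bar B\eta),\qquad
 (\bar F,\bar B)=\int_0^1(F',B')\big(X^x+\theta(X^y-X^x)\big)\dd\theta.
\]
Iterating \eqref{eq:bdg} gives $\|\calT_{x,y}^n\|_{L(E_p)}^p\le C^n/n!$. Hence
$R_{x,y}=(\id-\calT_{x,y})^{-1}$ is bounded on each $E_p$, uniformly in $x,y$.
Subtracting the equations for $X^y$ and $X^x$ yields
\[
 X^y-X^x=R_{x,y}\,S_\bullet(y-x),
\]
so $x\mapsto X^x$ is Lipschitz into each $E_p$. By bounded convergence and H\"older's
inequality, $(x,y)\mapsto\calT_{x,y}\in L(E_q,E_p)$ is continuous for $q>p$. The
identity
\begin{equation}\label{eq:resolvent}
 R_{x',y'}-R_{x,y}=R_{x',y'}(\calT_{x',y'}-\calT_{x,y})R_{x,y}
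\end{equation}
shows the same for $R_{x,y}$. Thus $x\mapsto X^x$ is $1$-regular with derivative
$R_{x,x}S_\bullet$.

Suppose that $x\mapsto X^x$ is $j$-regular for some $j<k$. Then so are $F'(X^x)$ and
$B'(X^x)$, and therefore $\calT\colon x\mapsto\calT_{x,x}$ lies in
$\Cb^j(V,L(E_q,E_p))$ for all $q>p$. Insert intermediate exponents between the factors
in \eqref{eq:resolvent}. This shows that $R\colon x\mapsto R_{x,x}$ is differentiable
into $L(E_q,E_p)$ with $DR=R\,(D\calT)\,R$. By the product rule and induction,
$R\in\Cb^j(V,L(E_q,E_p))$ for all $q>p$. So $x\mapsto X^x$ is $(j+1)$-regular, and
hence it is $k$-regular.

Finally, $X^x_t=S_tx+\calI(F(X^x),B(X^x))_t$ and \eqref{eq:bdg} show that
$x\mapsto X^x_t$ lies in $\Cb^k(V,L^p(\Omega;V))$ for all $p$, with derivatives bounded
uniformly in $t$. Compose with $\phi$ and take expectations.
\end{proof}

\subsection{A matrix inequality}

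The following instance of Schur's test takes the place of H\"older's inequality for
Schatten norms.

\begin{lemma}\label{lem:schur}
Let $\tau_1,\tau_2$ be bounded bilinear forms on a Hilbert space with orthonormal
basis $(\bfe_j)$, let $w_j>0$, and let $\theta\in[0,1]$. Then
\[
 \sum_{i,j}w_i^{\theta}w_j^{1-\theta}\,|\tau_1(\bfe_i,\bfe_j)\,\tau_2(\bfe_i,\bfe_j)|
 \le\|\tau_1\|\|\tau_2\|\sum_jw_j.
\]
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz and Bessel inequalities, each row sum and each column sum of
the matrix $|\tau_1(\bfe_i,\bfe_j)\tau_2(\bfe_i,\bfe_j)|$ is at most
$\|\tau_1\|\|\tau_2\|$. Now use
$w_i^\theta w_j^{1-\theta}\le\theta w_i+(1-\theta)w_j$.
\end{proof}

\section{Weak convergence rates for semilinear stochastic wave equations}\label{sec:main}

\subsection{Setting}

The framework of \cite[Setting~3.1]{CJL24} is the case $k=4$ of the following setting,
with the additional assumption $\E\|\xi\|_0^6<\infty$.

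\begin{setting}\label{set:wave}
Let $k\ge2$ be an integer, let $\gamma>0$ and $\beta\in(\gamma/2,\gamma]$ satisfy
$\kappa:=\gamma-\beta\le1/2$, let $\rho\in[0,2\kappa]$, and put
$\sigma=\max\{\rho,\kappa\}$. Let $H\ne\{0\}$ be a Hilbert space with orthonormal basis
$\HH$, and let $A$ be the self-adjoint operator with $Ae=\lambda_ee$, $e\in\HH$, where
$\sup_e\lambda_e<0$ and $\Sigma:=\sum_e|\lambda_e|^{-\beta}<\infty$. Let $H_r$,
$r\in\R$, be the interpolation spaces with norms $\|(-A)^r\cdot\|_H$, let
$\bfH_r=H_{r/2}\times H_{(r-1)/2}$ with norm $\|\cdot\|_r$, and put
$\jb x_r=\max\{1,\|x\|_r\}$. Let $\bfA(x_1,x_2)=(x_2,Ax_1)$ with domain $\bfH_1$, and
let $\bfL$ act as $(-A)^{1/2}$ on both components, so that $\|x\|_r=\|\bfL^rx\|_0$.

Let $\phi\in\Cb^k(\bfH_0,\R)$, $\xi\in L^2(\F_0;\bfH_\sigma)$, $\fm\ge1$, and let
$F\in\Cb^k(\bfH_0,\bfH_0)$ and $B\in\Cb^k(\bfH_0,L_2(U,\bfH_0))$ have $\Cb^k$-norms at
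most $\fm$. Assume, after extension or restriction, that
\[
 F\in\Lip(\bfH_{-\kappa},\bfH_0)\cap\Lip(\bfH_\rho,\bfH_{2\kappa}),\qquad
 B\in\Lip\big(\bfH_\rho,L(U,\bfH_\gamma)\cap L_2(U,\bfH_\rho)\big),
\]
and that there are $\mathfrak c,\mathfrak l\ge0$ and $\mu_u\in\R\setminus\{0\}$,
$u\in\U$, such that for all $x,y\in\bfH_\kappa$,
\begin{equation}\label{eq:weights}
 \sum_{u\in\U}\mu_u^2\|B(x)u\|_0^2\le\mathfrak c^2\jb x_\kappa^2,\qquad
 \sum_{u\in\U}\mu_u^{-2}\|(B(x)-B(y))u\|_0^2\le\mathfrak l^2\|x-y\|_{-\kappa}^2.
\end{equation}
Put $\nu=\max\{\|\bfL^{\rho-\sigma}\|_{L(\bfH_0)},\|\bfL^{\kappa-\sigma}\|_{L(\bfH_0)}\}\ge1$
and
\[
 K=\|F\|_{\Lip(\bfH_\rho,\bfH_{2\kappa})}+\|F\|_{\Lip(\bfH_{-\kappa},\bfH_0)}
 +2\Sigma\|B\|^2_{\Lip(\bfH_\rho,L(U,\bfH_\gamma))}+\mathfrak l\mathfrak c.
\]
For $I\subseteq\HH$ let $\bfP_I$ project both components orthogonally onto the closed
span of $I$. Put $\fl t_h=\max(h\Z\cap[0,t])$ for $h>0$ and $\fl t_0=t$. For
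$h\in[0,T]$ let $Y^{h,I}$ be the predictable process with bounded second moments in
$\bfP_I(\bfH_0)$ which solves
\begin{equation}\label{eq:scheme}
 Y^{h,I}_t=e^{t\bfA}\bfP_I\xi+\int_0^te^{(t-\fl s_h)\bfA}\bfP_IF(Y^{h,I}_{\fl s_h})\dd s
 +\int_0^te^{(t-\fl s_h)\bfA}\bfP_IB(Y^{h,I}_{\fl s_h})\dd W_s.
\end{equation}
For $x\in\bfP_I(\bfH_0)$ let $X^{I,x}$ solve \eqref{eq:scheme} with $h=0$ and $\xi=x$,
and put $v^I(t,x)=\E\phi(X^{I,x}_{T-t})$.
\end{setting}

Thus $Y^{0,\HH}$ is the mild solution and $Y^{h,\HH}$ is the exponential Euler scheme.
The set $I$ plays no role in the proof and may be infinite. We carry it along in order
to recover the statement of \cite{CJL24}.

We call $F$ and $B$ \emph{of second-order form} if $F(x)$ and $B(x)$ depend only on the
first component of $x$, and the first components of $F(x)$ and $B(x)u$ vanish for all
$x\in\bfH_0$, $u\in U$.

\subsection{The wave group and the moving frame}

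The vectors $(e,0)$ and $(0,|\lambda_e|^{1/2}e)$, $e\in\HH$, form an orthonormal basis
of $\bfH_0$. On the plane spanned by such a pair, $\bfL$ is multiplication by
$|\lambda_e|^{1/2}$ and $S_t=e^{t\bfA}$ is a rotation through the angle
$t|\lambda_e|^{1/2}$. Hence $(S_t)_{t\in\R}$ is a strongly continuous unitary group on
every $\bfH_r$, and it commutes with $\bfP_I$. Since
$|e^{\mathrm i\theta}-1|\le2|\theta|^{2\kappa}$ for real $\theta$, we have
\begin{equation}\label{eq:group}
 \|(S_\delta-\id)x\|_{r-2\kappa}\le2\delta^{2\kappa}\|x\|_r
 \qquad(\delta>0,\ r\in\R,\ x\in\bfH_r).
\end{equation}

Fix $h\in(0,T]$ and $I\subseteq\HH$, and abbreviate $V=\bfP_I(\bfH_0)$, $Y=Y^{h,I}$,
and $\fl t=\fl t_h$. For $z\in V$ put
\[
 f_t(z)=S_{-t}\bfP_IF(S_tz),\qquad g_t(z)=S_{-t}\bfP_IB(S_tz),\qquad Z_t=S_{-t}Y_t.
\]
The maps $f$ and $g$ are continuous in $(t,z)$, and
$\|f_t\|_{\Cb^k},\|g_t\|_{\Cb^k}\le\fm$. Applying $S_{-t}$ to \eqref{eq:scheme} gives
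\begin{equation}\label{eq:EM}
 Z_t=\bfP_I\xi+\int_0^tf_{\fl s}(Z_{\fl s})\dd s+\int_0^tg_{\fl s}(Z_{\fl s})\dd W_s,
 \qquad \|Z_t\|_r=\|Y_t\|_r .
\end{equation}
This is the Euler--Maruyama scheme with coefficients $f$ and $g$. For
$\psi\in\Cb^2(V,\R)$ and $y,z\in V$ define
\[
 \calG_t\psi(z,y)=\psi'(z)f_t(y)+\tfrac12\psi''(z)[g_t(y),g_t(y)].
\]
This expression is continuous in $(t,z,y)$ and satisfies
\begin{equation}\label{eq:Gbound}
 |\calG_t\psi(z,y)|\le\tfrac32\fm^2|\psi|_2\jb y_0^2.
\end{equation}

\subsection{Moment bounds for the scheme}

\begin{lemma}\label{lem:moments}
Assume Setting~\ref{set:wave}, let $r\in\{0,\sigma\}$, $p\in[2,\infty)$, and suppose
that $\E\|\xi\|_r^p<\infty$. Then $\E\|Y^{h,I}_t\|_r^p$ is bounded uniformly in
$h\in(0,T]$, $I\subseteq\HH$, and $t\in[0,T]$.
\end{lemma}

\begin{proof}
The maps $F\colon\bfH_r\to\bfH_r$ and $B\colon\bfH_r\to L_2(U,\bfH_r)$ are Lipschitz.
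For $r=0$ this is clear. For $r=\sigma$ it follows from $\rho\le\sigma\le2\kappa$ and
$\|b\|_{L_2(U,\bfH_\kappa)}\le\|\bfL^{-\beta}\|_{L_2}\|b\|_{L(U,\bfH_\gamma)}$, where
$\|\bfL^{-\beta}\|_{L_2}^2=2\Sigma$. So \eqref{eq:bdg} and \eqref{eq:EM} give
$\E\|Z_t\|_r^p\le C+C\int_0^t\E\|Z_{\fl s}\|_r^p\dd s$ with $C$ independent of $h$ and
$I$. Induction over the time steps shows that these moments are bounded on $[0,T]$, and
Gronwall's inequality makes the bound uniform.
\end{proof}

\subsection{Bounds for the weak error}

We first bound the effect of freezing the time in the coefficients. This is the step in
which the wave group determines the rate.

\begin{lemma}\label{lem:time}
Assume Setting~\ref{set:wave} and let $\psi\in\Cb^2(V,\R)$,
$z\in V\cap\bfH_\sigma$, $0\le s<t\le T$. Then
\[
 |\calG_s\psi(z,z)-\calG_t\psi(z,z)|\le2K\nu^2|\psi|_2\,(t-s)^{2\kappa}\jb z_\sigma^2.
\]
\end{lemma}

\begin{proof}
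Put $\delta=t-s$, $x=S_sz$, $Q=S_{-t}\bfP_I$, $b=B(x)$, $\hat b=B(S_\delta x)$, and let
$\tau=\psi''(z)(Q\,\cdot,Q\,\cdot)$. Then $\tau$ is symmetric, $\|\tau\|\le|\psi|_2$,
and
\begin{multline}\label{eq:comm}
 \calG_s\psi(z,z)-\calG_t\psi(z,z)=\psi'(z)Q\big(S_\delta F(x)-F(S_\delta x)\big)\\
 +\tfrac12\tau[b-\hat b,b+\hat b]+\tfrac12\tau[(S_\delta-\id)b,(S_\delta+\id)b].
\end{multline}
Adding and subtracting $F(x)$ and using \eqref{eq:group}, we get
\[
 \|S_\delta F(x)-F(S_\delta x)\|_0\le2\delta^{2\kappa}
 \big(\|F\|_{\Lip(\bfH_\rho,\bfH_{2\kappa})}\jb x_\rho
 +\|F\|_{\Lip(\bfH_{-\kappa},\bfH_0)}\jb x_\kappa\big).
\]
The Cauchy--Schwarz inequality with the weights $\mu_u$, \eqref{eq:weights}, and
\eqref{eq:group} give
\[
 \tfrac12|\tau[b-\hat b,b+\hat b]|
 \le\|\tau\|\,\mathfrak l\,\|x-S_\delta x\|_{-\kappa}\,\mathfrak c\,\jb x_\kappa
 \le2\delta^{2\kappa}\|\tau\|\,\mathfrak l\mathfrak c\,\jb x_\kappa^2.
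\]
For the last term in \eqref{eq:comm}, let $(\bfe_j)$ be the above orthonormal basis of
$\bfH_0$, with $\bfL\bfe_j=\ell_j\bfe_j$. Put $c=\bfL^\gamma b\in L(U,\bfH_0)$ and
\[
 \tau_1(y,y')=\tau\big((S_\delta-\id)\bfL^{-2\kappa}y,(S_\delta+\id)y'\big),\qquad
 \tau_2(y,y')=\langle c^*y,c^*y'\rangle_U.
\]
Then $\|\tau_1\|\le4\delta^{2\kappa}\|\tau\|$ by \eqref{eq:group}, and
$\|\tau_2\|=\|b\|_{L(U,\bfH_\gamma)}^2$. The partial sums of the expansion
$b=\sum_j\ell_j^{-\gamma}\langle\,\cdot\,,c^*\bfe_j\rangle_U\,\bfe_j$ converge in
$L_2(U,\bfH_0)$. As $2\kappa-\gamma=\gamma-2\beta$, it follows that
\[
 \tau[(S_\delta-\id)b,(S_\delta+\id)b]
 =\lim_{n\to\infty}\sum_{i,j\le n}\ell_i^{\gamma-2\beta}\ell_j^{-\gamma}\,
 \tau_1(\bfe_i,\bfe_j)\,\tau_2(\bfe_i,\bfe_j).
\]
Apply Lemma~\ref{lem:schur} with $w_j=\ell_j^{-2\beta}$ and
$\theta=1-\gamma/(2\beta)$. Since $\sum_jw_j=2\Sigma$, we obtain
\[
 \tfrac12|\tau[(S_\delta-\id)b,(S_\delta+\id)b]|
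 \le2\delta^{2\kappa}\|\tau\|\cdot2\Sigma\,
 \|B\|^2_{\Lip(\bfH_\rho,L(U,\bfH_\gamma))}\jb x_\rho^2.
\]
Add the three bounds and use $1\le\jb x_\rho,\jb x_\kappa\le\nu\jb z_\sigma$.
\end{proof}

Next we bound the effect of freezing the state.

\begin{lemma}\label{lem:state}
Assume Setting~\ref{set:wave}, let $\psi\in\Cb^2(V,\R)$, $t\in[0,T]$, $s=\fl t$, and put
$\Delta=\calG_s\psi(Z_t,Z_t)-\calG_s\psi(Z_t,Z_s)$.
\begin{enumerate}[(i)]
\item If $F$ and $B$ are of second-order form, then $\Delta=0$ almost surely.
\item If $\psi\in\Cb^3(V,\R)$ and $\E\|\xi\|_0^3<\infty$, then
$|\E\Delta|\le9\fm^4|\psi|_3\,h\,\sup_{r\in[0,T]}\E\jb{Z_r}_0^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=t-s$, $y=Z_s$, and $w=Z_t-y=\delta f_s(y)+\int_s^tg_s(y)\dd W_r$. With
$a=f_s(y+w)-f_s(y)$ and $d=g_s(y+w)-g_s(y)$ we have
\[
 \Delta=\psi'(y+w)a+\psi''(y+w)[g_s(y),d]+\tfrac12\psi''(y+w)[d,d].
\]
In case (i) the first component of $S_sw$ vanishes, so $a=0$ and $d=0$.

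In case (ii) we may assume $\delta\le1$, since otherwise the claim follows from
\eqref{eq:Gbound}. The part of $\Delta$ that is linear in $w$ is
\[
 J(w)=\psi'(y)f_s'(y)w+\psi''(y)[g_s(y),g_s'(y)w],\qquad
 \|J\|\le2\fm^2|\psi|_3\jb y_0 .
\]
The norms of $a$ and $d$ are at most $\fm\|w\|_0$. By Taylor's formula, those of
$a-f_s'(y)w$ and $d-g_s'(y)w$ are at most $\frac12\fm\|w\|_0^2$. Since $\psi'$ and
$\psi''$ are bounded by $|\psi|_3$ and Lipschitz with constant $|\psi|_3$,
\[
 |\Delta-J(w)|\le|\psi|_3\big(\tfrac32\fm+\tfrac32\fm^2\jb y_0+\tfrac12\fm^2\big)\|w\|_0^2
 \le\tfrac72\fm^2|\psi|_3\jb y_0\|w\|_0^2.
\]
Now $J$ and $y$ are $\F_s$-measurable, while
\[
 \|\E[w\mid\F_s]\|_0\le\delta\fm\jb y_0,\qquad
 \E\big[\|w\|_0^2\mid\F_s\big]=\delta^2\|f_s(y)\|_0^2+\delta\|g_s(y)\|_{L_2}^2
 \le2\delta\fm^2\jb y_0^2.
\]
Hence $|\E\Delta|\le(2+7)\fm^4|\psi|_3\,\delta\,\E\jb y_0^3$.
\end{proof}

These two effects make up the whole weak error. To see this, put
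$\psi_t(z)=v^I(t,S_tz)$. Lemma~\ref{lem:smooth}, applied to $\bfP_IF$, $\bfP_IB$, and
$\phi$ on $V$, shows that $\psi_t\in\Cb^k(V,\R)$ and
\begin{equation}\label{eq:M}
 M^I_j:=\sup_{t\in[0,T]}|v^I(t,\cdot)|_j=\sup_{t\in[0,T]}|\psi_t|_j\le C|\phi|_k
 \qquad(1\le j\le k),
\end{equation}
where $C$ depends only on $k$, $\fm$, and $T$.

\begin{proposition}\label{prop:rep}
Assume Setting~\ref{set:wave}. Then
\[
 \E\phi(Y^{h,I}_T)-\E\phi(Y^{0,I}_T)
 =\int_0^T\E\big[\calG_{\fl t}\psi_t(Z_t,Z_{\fl t})-\calG_t\psi_t(Z_t,Z_t)\big]\dd t.
\]
\end{proposition}

\begin{proof}
We follow the scheme up to time $s$ and the exact equation afterwards. Let $X^s$ be the
mild solution on $[s,T]$ with coefficients $\bfP_IF$, $\bfP_IB$ and $X^s_s=Y_s$, and put
$G(s)=\E\phi(X^s_T)$. The left-hand side of the claim is $G(T)-G(0)$. The process
$Z^s_r=S_{-r}X^s_r$ solves
$\mathrm dZ^s_r=f_r(Z^s_r)\dd r+g_r(Z^s_r)\dd W_r$ with $Z^s_s=Z_s$.

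Let $s<t$. By \eqref{eq:markov}, $G(s)=\E\psi_t(Z^s_t)$ and $G(t)=\E\psi_t(Z_t)$. The
processes $Z$ and $Z^s$ agree at time $s$, so It\^o's formula \eqref{eq:ito} for the
fixed function $\psi_t$ gives
\[
 G(t)-G(s)=\int_s^t\E\big[\calG_{\fl r}\psi_t(Z_r,Z_{\fl r})
 -\calG_r\psi_t(Z^s_r,Z^s_r)\big]\dd r.
\]
By \eqref{eq:Gbound}, \eqref{eq:M}, and the second moment bounds, the integrand is
bounded uniformly in $s\le r\le t$. Hence $G$ is Lipschitz.

Now fix $t\notin h\Z$ and let $s\uparrow t$. Eventually $\fl r=\fl t$ for all
$r\in[s,t]$. By \eqref{eq:bdg}, $Z_r$ and $Z^s_r$ tend to $Z_t$ in mean square,
uniformly in $r\in[s,t]$. As $(r,z,y)\mapsto\calG_r\psi_t(z,y)$ is continuous and grows
at most quadratically, the integrand tends, uniformly in $r\in[s,t]$, to
\[
 \E\big[\calG_{\fl t}\psi_t(Z_t,Z_{\fl t})-\calG_t\psi_t(Z_t,Z_t)\big].
\]
This number is therefore the left derivative of $G$ at $t$. Integrate over $t$.
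\end{proof}

\begin{theorem}\label{thm:main}
Assume Setting~\ref{set:wave}, let $h\in(0,T]$, and let $I\subseteq\HH$ be finite or
infinite. Then
\begin{enumerate}[(i)]
\item $v^I(t,\cdot)\in C^k(\bfP_I(\bfH_0),\R)$ for every $t\in[0,T]$,
\item $\sup_{I'\subseteq\HH}M_k^{I'}<\infty$,
\item if $k\ge3$ and $\E\|\xi\|_0^3<\infty$, then
\[
 |\E\phi(Y^{0,I}_T)-\E\phi(Y^{h,I}_T)|\le TM_3^I\Big(
 2K\nu^2h^{2\kappa}\sup_{t\le T}\E\jb{Y^{h,I}_t}_\sigma^2
 +9\fm^4h\sup_{t\le T}\E\jb{Y^{h,I}_t}_0^3\Big),
\]
\item if $F$ and $B$ are of second-order form, then
\[
 |\E\phi(Y^{0,I}_T)-\E\phi(Y^{h,I}_T)|\le
 2TM_2^IK\nu^2h^{2\kappa}\sup_{t\le T}\E\jb{Y^{h,I}_t}_\sigma^2.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Items (i) and (ii) were obtained with \eqref{eq:M}. For (iii) and (iv), write the
integrand in Proposition~\ref{prop:rep} as
\[
 \E\big[\calG_{\fl t}\psi_t(Z_t,Z_t)-\calG_t\psi_t(Z_t,Z_t)\big]
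 -\E\big[\calG_{\fl t}\psi_t(Z_t,Z_t)-\calG_{\fl t}\psi_t(Z_t,Z_{\fl t})\big].
\]
By Lemma~\ref{lem:moments}, $Z_t\in\bfH_\sigma$ almost surely. Bound the first term by
Lemma~\ref{lem:time} and the second by Lemma~\ref{lem:state}, and recall that
$\|Z_t\|_r=\|Y^{h,I}_t\|_r$.
\end{proof}

\begin{corollary}\label{cor:rate}
Assume Setting~\ref{set:wave}.
\begin{enumerate}[(i)]
\item Under the hypothesis of item (iii) or of item (iv) in Theorem~\ref{thm:main},
\[
 \sup_{I\subseteq\HH}\,\sup_{h\in(0,T]}h^{-2(\gamma-\beta)}
 |\E\phi(Y^{0,I}_T)-\E\phi(Y^{h,I}_T)|<\infty.
\]
\item If $k=4$ and $\E\|\xi\|_0^4<\infty$, then for all $h\in(0,T]$ and
$I\subseteq\HH$,
\begin{multline*}
 |\E\phi(Y^{0,I}_T)-\E\phi(Y^{h,I}_T)|
 \le3\max\{T,T^{2-2(\gamma-\beta)}\}\,h^{2(\gamma-\beta)}\,M_4^I\,(K+3\fm^4)\,\nu^2\\
 \cdot\Big(1+\sup_{t\le T}\E\big[\|Y^{h,I}_t\|_\sigma^2+\|Y^{h,I}_t\|_0^4\big]\Big)<\infty.
\end{multline*}
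\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:moments} and
$h\le T^{1-2\kappa}h^{2\kappa}$. For (ii) use also $\nu\ge1$,
$\jb x_\sigma^2\le1+\|x\|_\sigma^2$, and $\jb x_0^3\le1+\|x\|_0^4$.
\end{proof}

For $k=4$, items (i) and (ii) of Theorem~\ref{thm:main} and item (ii) of
Corollary~\ref{cor:rate} give the three assertions of \cite[Theorem~3.11]{CJL24}.
Item (i) of Corollary~\ref{cor:rate} with $I=\HH$ gives \cite[Corollary~3.12]{CJL24}.

\section{Weak convergence rates for the hyperbolic Anderson model}\label{sec:anderson}

\subsection{Setting}

\begin{setting}\label{set:anderson}
Let $H=L^2((0,1);\R)$ and $e_n(x)=\sqrt2\sin(n\pi x)$, $n\in\N$. For $s\in\R$ let
$\dot H^s$ be the space of sine series $m=\sum_nm_ne_n$ with
$\|m\|_{\dot H^s}^2=\sum_n(n\pi)^{2s}m_n^2<\infty$. A function $m\in L^1(0,1)$ is
identified with the series with coefficients $m_n=\int_0^1me_n$.
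\end{setting}

The spaces in Theorem~\ref{thm:intro} are $\bfH_r=\dot H^r\times\dot H^{r-1}$.
Replacing $A$ by $\vartheta A$ only changes their norms to equivalent ones.

\subsection{Two product estimates}

Both estimates below are classical. We use the Stein--Weiss interpolation theorem
\cite[Section~5.4]{BL76} in the following form: an operator with norm $N_0$ on
$\dot H^0$ and norm $N_1$ on $\dot H^1$ has norm at most $N_0^{1-s}N_1^s$ on
$\dot H^s$ for $s\in[0,1]$.

\begin{lemma}\label{lem:products}
Assume Setting~\ref{set:anderson}.
\begin{enumerate}[(i)]
\item If $r\ge0$ and $r+|s|<1/2$, then there is a $C$ such that for all
$m\in H\cap\dot H^s$,
\[
 \sum_{n\in\N}(n\pi)^{2s}\|me_n\|_{\dot H^{r-1}}^2\le C\|m\|_{\dot H^s}^2.
\]
\item If $a,b\ge0$ and $a+b>1/2$, then there is a $C$ such that for all
$m\in\dot H^a$ and $u\in H$,
\[
 \|mu\|_{\dot H^{-b}}\le C\|m\|_{\dot H^a}\|u\|_H.
\]
\end{enumerate}
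\end{lemma}

\begin{proof}
(i) Multiplication by $e_j$ has norm at most $\sqrt2$ on $\dot H^0$. By the product
rule and Poincar\'e's inequality it has norm at most $2\sqrt2\,j$ on
$\dot H^1=H^1_0(0,1)$. By interpolation and duality, its norm on $\dot H^s$ is at most
$2\sqrt2\,j^{|s|}$. Since $\int_0^1me_ne_j$ is symmetric in $n$ and $j$,
\[
 \sum_n(n\pi)^{2s}\|me_n\|_{\dot H^{r-1}}^2
 =\sum_j(j\pi)^{2r-2}\|me_j\|_{\dot H^s}^2
 \le8\|m\|_{\dot H^s}^2\sum_jj^{2r+2|s|-2},
\]
and the last series converges.

(ii) By duality it suffices to show that
$\|m\chi\|_H\le C\|m\|_{\dot H^a}\|\chi\|_{\dot H^b}$ for finite sine sums $\chi$.
Extend $m$ and $\chi$ to odd $2$-periodic functions, with complex Fourier coefficients
$\hat m_j$, $\hat\chi_j$, $j\in\Z$. Then $\hat m_0=\hat\chi_0=0$, and
\[
 \Big|\sum_j\hat m_j\hat\chi_{n-j}\Big|^2
 \le\sum_{j\ne0,n}|j|^{-2a}|n-j|^{-2b}\cdot
 \sum_{j\ne0,n}|j|^{2a}|\hat m_j|^2\,|n-j|^{2b}|\hat\chi_{n-j}|^2.
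\]
Because $|j|^{-2a}|n-j|^{-2b}\le|j|^{-2(a+b)}+|n-j|^{-2(a+b)}$, the first factor is
bounded uniformly in $n$. Sum over $n\in\Z$ and apply Parseval's identity.
\end{proof}

\subsection{The convergence rate}

The last result contains \cite[Corollary~4.6]{CJL24}. Taking $h=T/N$ in it gives
Theorem~\ref{thm:intro}, since $Y^N_n=Y^{T/N}_{nT/N}$.

\begin{corollary}\label{cor:anderson}
Let $\bfA$, $\bfB$, $\xi$, $\phi$, and $X$ be as in Theorem~\ref{thm:intro}, and for
$h\in(0,T]$ let
\[
 Y^h_t=e^{t\bfA}\xi+\int_0^te^{(t-\fl s_h)\bfA}\bfB(Y^h_{\fl s_h})\dd W_s,
 \qquad t\in[0,T].
\]
Then $\sup_{h\in(0,T]}h^{\eps-1}|\E\phi(X_T)-\E\phi(Y^h_T)|<\infty$ for every $\eps>0$.
\end{corollary}

\begin{proof}
Let $\eta=\min\{\eps/6,1/10\}$. We verify Setting~\ref{set:wave} with $k=2$, $U=H$,
$\U=\HH=\{e_n\colon n\in\N\}$, $\lambda_{e_n}=-\vartheta(n\pi)^2$, $F=0$, $B=\bfB$, and
\[
 \beta=\tfrac12+\eta,\qquad\gamma=1-2\eta,\qquad\kappa=\tfrac12-3\eta,\qquad
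 \rho=\sigma=\tfrac12-\eta,\qquad\mu_{e_n}=(n\pi)^\kappa.
\]
These parameters are admissible, $\Sigma<\infty$, and $\xi\in L^2(\F_0;\bfH_\sigma)$.
We have $\bfB(x)u=(0,m(x)u)$ with $m(x)=b_0+b_1x_1$. The sine coefficients of the
constant function are $O(1/n)$, so $m\colon\bfH_s\to\dot H^s$ is affine and continuous
for $|s|<1/2$. Now Lemma~\ref{lem:products} gives each hypothesis on $B$.
\begin{itemize}
\item By item (i) with $(r,s)=(\rho,0)$, the map $\bfB\colon\bfH_0\to L_2(H,\bfH_\rho)$
is affine and continuous. Hence $\bfB\in\Cb^2(\bfH_0,L_2(H,\bfH_0))$ and
$\bfB\in\Lip(\bfH_\rho,L_2(H,\bfH_\rho))$.
\item Item (i) with $(r,s)=(0,\kappa)$, applied to $m(x)$, and with
$(r,s)=(0,-\kappa)$, applied to $m(x)-m(y)$, gives \eqref{eq:weights}.
\item Item (ii) with $a=\rho$ and $b=1-\gamma$, for which $a+b=\frac12+\eta$, gives
$\bfB\in\Lip(\bfH_\rho,L(H,\bfH_\gamma))$.
\end{itemize}
The coefficients are of second-order form. So Corollary~\ref{cor:rate}(i) with $I=\HH$
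yields the rate $2\kappa=1-6\eta\ge1-\eps$.
\end{proof}

\end{document}
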